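\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Wa}{\overrightarrow{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
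\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Equilibrium fluctuations: a short proof]{Equilibrium fluctuations for totally asymmetric zero-range processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayashi's theorem that the equilibrium density fluctuations of totally asymmetric zero-range processes with rates $\sqrt n\,g(k/\sqrt n)$ converge to the stationary energy solution of the stochastic Burgers equation. The class includes the gaps of $q$-TASEP as $q\to1$. The proof rests on a one-site Stein equation and a single algebraic identity, and it needs only two derivatives of $g$. We also correct the constants of the moving frame in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ}
\[
\partial_t h=\nu\,\partial_x^2h+\lambda(\partial_xh)^2+\sqrt D\,\xi
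\]
describes a randomly growing interface in one dimension. Here $\nu,D>0$, $\lambda\in\R$, and $\xi$ is space-time white noise. The slope $u=\partial_xh$ formally solves the stochastic Burgers equation (SBE)
\begin{equation}\label{SBE}
\partial_tu=\nu\,\partial_x^2u+\lambda\,\partial_xu^2+\sqrt D\,\partial_x\xi .
\end{equation}
Since $u$ is only a distribution, its square needs an interpretation. One may use the Cole--Hopf transformation \cite{BG}, a pathwise theory \cite{Hairer}, or, in equilibrium, the energy solutions of Gon\c{c}alves and Jara \cite{GJ}. These were refined in \cite{GuJ} and shown to be unique in \cite{GP}.

To derive an energy solution from a particle system one needs a second-order Boltzmann--Gibbs principle, which replaces the current by the square of a local density. For weakly asymmetric zero-range processes this was obtained in \cite{GJSe} from a spectral gap and an equivalence of ensembles, and the same tools are used for the inclusion process in \cite{Gabriel}. For polynomial currents they can be avoided \cite{GJSi,GRS}. Hayashi \cite{H} treated totally asymmetric zero-range processes whose rates are not polynomial but become linear in the limit. He followed the treatment of the O'Connell--Yor polymer in \cite{JM}; see \cite{GH} for a related result on oscillators. His proof expands the current in a Taylor series. The cubic term is too large to be dropped, so he rewrites it through a list of generator identities and proves a third-order replacement lemma, in addition to the second-order one. We know of no other proof of his theorem.

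The proof given here does not expand the current. We write the current exactly as $\delta_jU_n(\eta_j)$, where $\delta_j$ is the adjoint of the discrete derivative that adds a particle at site $j$. Moving $\delta_j$ to nearby sites costs only the difference of a forward and a backward martingale. After the move, $U_n$ is multiplied by a local average of size $n^{-1/2}$, so we only need its \emph{limit}, which is linear. The whole replacement is the identity \eqref{key}. No cubic term appears, and we use no spectral gap, equivalence of ensembles, multiscale argument or variational $H^{-1}$ estimate.

The ingredients have the following origins. The equation for $U_n$ is Stein's equation for a birth--death chain \cite{Chen,BX}. Forward--backward martingale decompositions go back to Lyons and Zheng \cite{LZ}. They underlie the usual Kipnis--Varadhan inequality and the It\^o trick of \cite{GuJ}. Telescoping across a block is taken from \cite{GJSi,JM,H}, and the scheme of tightness and identification from \cite{GJ}. Our contribution is to combine the Stein equation with the telescoping in \eqref{key}.

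One part of the statement in \cite{H} has to be changed. The explicit velocity given there for the moving frame is not correct in general, and with it the theorem fails (Remark \ref{rem:frame}). We prove the theorem for every $g$ and every density allowed in \cite{H}, with the same limiting equation and the corrected velocity. All references to \cite{H} are to the arXiv version.

\section{Main results}

\subsection{Stationary energy solution of the SBE}
Let $\Sch$ be the Schwartz space on $\R$ and $\Sch'$ its strong dual. Write $\|\cdot\|$ for the norm of $L^2(\R)$, and put $\iota_\eps=\eps^{-1}\mathbf 1_{[0,\eps)}$. If each $u_r$ is a white noise, it acts on $L^2(\R)$, and we can define
\[
\cA^\eps_{s,t}(\varphi)=\int_s^t\!\int_\R u_r\big(\iota_\eps(\cdot-x)\big)^2\varphi'(x)\,dx\,dr,\qquad\varphi\in\Sch .
\]

\begin{definition}\label{def:energy}
A continuous $\Sch'$-valued process $(u_t)_{t\ge0}$ is a \emph{stationary energy solution} of \eqref{SBE} if there are a continuous $\Sch'$-valued process $\cB$ and a constant $\kappa$ such that the following hold for all $\varphi\in\Sch$, $0\le s<t\le T$ and $0<\eps'<\eps<1$.
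\begin{itemize}
\item[\textbf{(S)}] $u_t$ is a white noise of variance $D/(2\nu)$, and so is $u_0$.
\item[\textbf{(EC1)}] $\EE\big|\int_s^tu_r(\varphi'')\,dr\big|^2\le\kappa(t-s)\|\varphi'\|^2$.
\item[\textbf{(EC2)}] $\EE\big|\cA^\eps_{s,t}(\varphi)-\cA^{\eps'}_{s,t}(\varphi)\big|^2\le\kappa\eps(t-s)\|\varphi'\|^2$.
\item[\textbf{(N)}] $\cB_t(\varphi)=-\lambda\lim_{\eps\to0}\cA^\eps_{0,t}(\varphi)$ in $L^2$, and $\cB(\varphi)$ has zero quadratic variation.
\item[\textbf{(M)}] The process $u_t(\varphi)-u_0(\varphi)-\nu\int_0^tu_r(\varphi'')\,dr-\cB_t(\varphi)$ is a martingale in the filtration of $(u,\cB)$, with quadratic variation $Dt\|\varphi'\|^2$. The same is true on $[0,T]$ for the reversed pair $\hat u_t=u_{T-t}$, $\hat\cB_t=-(\cB_T-\cB_{T-t})$.
\end{itemize}
\end{definition}

This is the definition of \cite{GP}, together with the two energy estimates required in \cite{H}.

\begin{proposition}[{\cite[Theorem 2.4 and Remark 2.7]{GP}}]\label{prop:unique}
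Any two stationary energy solutions of \eqref{SBE} have the same law.
\end{proposition}

\subsection{Model and result}

\begin{assumption}\label{ass}
The function $g\in C^2([0,\infty))$ is nondecreasing, $g(0)=0$, $g'(0)>0$, and $g'$, $g''$ are bounded.
\end{assumption}

In \cite{H} it is assumed that $g$ is strictly increasing and belongs to $C^4_b$. Put $g_n(k)=\sqrt n\,g(k/\sqrt n)$, and let $e_j$ be the configuration with a single particle at $j$. The process $\eta(t)=\eta^n(t)$ on $\Z_+^\Z$ has generator
\[
L_nF(\eta)=n^2\sum_{j\in\Z}g_n(\eta_j)\big[F(\eta-e_j+e_{j+1})-F(\eta)\big].
\]
Throughout, a product containing the factor $g_n(0)$ is zero.

Fix $\rho>0$. Let $\nu^n_\rho$ be the product measure with marginal
\[
p_n(k)=\frac1{Z_n}\,\frac{\Phi_n^k}{g_n(1)\cdots g_n(k)},\qquad k\in\Z_+,
\]
where $\Phi_n=\Phi_n(\rho)$ is chosen to make the mean equal to $\rho$. This is possible because the normalizing series diverges at its radius of convergence $\sup_kg_n(k)$. We write $E$ for expectation under $\nu^n_\rho$. The relation $g_n(k)p_n(k)=\Phi_np_n(k-1)$ gives
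\begin{equation}\label{ibp}
E\big[g_n(\eta_j)F(\eta-e_j)\big]=\Phi_nE[F].
\end{equation}
In particular $E[g_n(\eta_0)]=\Cov(g_n(\eta_0),\eta_0)=\Phi_n$. Since $d\rho/d\log\Phi_n=\Var(\eta_0)$, we get
\begin{equation}\label{slope}
\Phi_n':=\frac{d\Phi_n}{d\rho}=\frac{\Phi_n}{\Var(\eta_0)}=\frac{\Cov(g_n(\eta_0),\eta_0)}{\Var(\eta_0)} .
\end{equation}

We use the following standard facts about zero-range processes with nondecreasing Lipschitz rates (see \cite{Andjel}, \cite[Chapter 2]{KL} and \cite{Seth}). The process exists and $\nu^n_\rho$ is invariant. The time reversal of the stationary process is the stationary zero-range process with the same rates and jumps to the left. We always start from $\nu^n_\rho$, and write $\EE_n$ for the corresponding expectation.

The density fluctuation field in a frame of velocity $f_n$ is
\[
\cX^n_t(\varphi)=\frac1{\sqrt n}\sum_{j\in\Z}\big(\eta_j(t)-\rho\big)\,\varphi\Big(\frac{j-f_nt}n\Big).
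\]

\begin{theorem}\label{main}
Let $g$ satisfy Assumption \ref{ass}, and let $f_n=n^2\Phi_n'(\rho)+o(n)$. For every $T>0$, the field $\cX^n$ converges in distribution in $D([0,T],\Sch')$ to the stationary energy solution of
\begin{equation}\label{limit}
\partial_tu=\tfrac12g'(0)\,\partial_x^2u-\tfrac12g''(0)\,\partial_xu^2+\sqrt{g'(0)\rho}\;\partial_x\xi .
\end{equation}
If $g$ has four bounded continuous derivatives, one may take $f_n=b_2n^2+b_1n^{3/2}+b_0n$, where, with $z=\Phi_n(\rho)/g'(0)$,
\begin{equation}\label{frame}
b_2=g'(0),\qquad b_1=\frac{g''(0)}2(1+2z),\qquad
b_0=\frac{g'''(0)}6(1+6z+3z^2)-\frac{g''(0)^2}{2g'(0)}\,z(2+z).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:frame}
The constants \eqref{frame} differ from those in \cite[(2.5)]{H}. When $g'(0)=1$, the velocity given there is $n^2\Phi_n'+cn+o(n)$ with
\[
c=-\tfrac14g''(0)^2(1+6\rho+7\rho^2).
\]
We show in Section \ref{sec:frame} that such a frame adds the term $c\,\partial_xu$ to \eqref{limit}, and that this changes the law when $c\ne0$. So the correction is necessary.

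The discrepancy can be checked in closed form for $g(x)=x/(1+x)$. Then $p_n$ is negative binomial and $\rho=(1+n^{-1/2})\Phi_n/(1-n^{-1/2}\Phi_n)$, so that
\[
\Phi_n'=\frac{(1-n^{-1/2}\Phi_n)^2}{1+n^{-1/2}}=1-\frac{1+2\Phi_n}{\sqrt n}+\frac{(1+\Phi_n)^2}n+O(n^{-3/2}).
\]
This agrees with \eqref{frame}, whereas \cite{H} gives $b_0=-4\Phi_n-6\Phi_n^2$.
\end{remark}

\subsection{Relation to \texorpdfstring{$q$}{q}-TASEP}
In $q$-TASEP \cite{BC}, a particle with $k$ empty sites ahead of it jumps at rate $1-q^k$. Take $q=e^{-1/\sqrt n}$ and speed up time by $n^{5/2}$. The gaps, suitably labelled, then form the process above with $g(x)=1-e^{-x}$. Theorem \ref{main} gives the limit $\partial_tu=\frac12\partial_x^2u+\frac12\partial_xu^2+\sqrt\rho\,\partial_x\xi$ in the frame $f_n=n^2-(\frac12+\Phi_n)n^{3/2}+\frac16n$.

\section{Proof outline}\label{sec:outline}

Dividing $g$ by $g'(0)$ is a linear change of time, which is compatible with \eqref{limit} and \eqref{frame}. We therefore assume
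\[
g'(0)=1,\qquad\text{and write}\qquad a=\tfrac12g''(0).
\]
We take $n$ large. Constants $C$ depend only on $g$ and $\rho$, and constants $C_\varphi$ may also depend on $\varphi$ and $T$. In time integrals, functions of $\eta$ are evaluated along the process.

Define the centered rate, and the rescaled current with its linear part removed, by
\[
\Wb_j=g_n(\eta_j)-\Phi_n,\qquad V_n(k)=\sqrt n\,\big[g_n(k)-\Phi_n-\Phi_n'(k-\rho)\big].
\]
Define also the operators
\[
\delta_jF(\eta)=g_n(\eta_j)F(\eta-e_j)-\Phi_nF(\eta).
\]
By \eqref{ibp}, $E[\delta_jF]=0$. If $F$ does not depend on $\eta_j$, then $\delta_jF=\Wb_jF$. The following lemma concerns a single site and does not involve the dynamics. It is proved in Section \ref{sec:onesite}.

\begin{lemma}\label{onesite}
\begin{enumerate}
\item[(i)] Every moment of $\eta_0$, and hence of $\Wb_0$, is bounded in $n$. Moreover $\Phi_n\to\rho$, $\Var(\eta_0)\to\rho$ and $E[(\Wb_0-(\eta_0-\rho))^2]\to0$.
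\item[(ii)] There are functions $U_n:\Z_+\to\R$ such that
\[
V_n(\eta_j)=\delta_jU_n(\eta_j),\qquad E[U_n(\eta_0)]=0,\qquad E\big[(U_n(\eta_0)-a\Wb_0)^2\big]\to0 .
\]
\end{enumerate}
\end{lemma}

Next we introduce the martingales. Let $N_j(t)$ count the jumps from $j$ to $j+1$ up to time $t$. They occur at rate $n^2g_n(\eta_j)$. In reversed time, the same jumps go from $j+1$ to $j$ and occur at rate $n^2g_n(\eta_{j+1})$. Let $h_j(s,\eta)$ be local functions, continuous in $s$, with $\sup_{s\le T}\sum_jE[h_j(s)^2]^{1/2}<\infty$. Put
\begin{align*}
M_t(h)&=\sum_j\int_0^th_j\big(s,\eta(s-)-e_j\big)\,\big[dN_j(s)-n^2g_n(\eta_j(s-))\,ds\big],\\
M^*_t(h)&=\sum_j\int_0^th_j\big(s,\eta(s)-e_{j+1}\big)\,\big[dN_j(s)-n^2g_n(\eta_{j+1}(s))\,ds\big].
\end{align*}
Then $M(h)$ is a martingale. The integrand of $M^*(h)$ is predictable in reversed time, so $M^*_T(h)-M^*_{(T-t)-}(h)$ is a martingale in the filtration of the reversed process. Different bonds have no common jumps, so \eqref{ibp} gives
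\begin{equation}\label{isometry}
\EE_n[M_T(h)^2]=\EE_n[M^*_T(h)^2]=n^2\Phi_n\int_0^T\sum_jE[h_j(s)^2]\,ds .
\end{equation}

For $\varphi\in\Sch$ write $\varphi_j=\varphi((j-f_ns)/n)$ and $\varphi'_j=\varphi'((j-f_ns)/n)$, and set
\[
\nabla^n\varphi_j=\tfrac n2(\varphi_{j+1}-\varphi_{j-1}),\qquad\Delta^n\varphi_j=n^2(\varphi_{j+1}-2\varphi_j+\varphi_{j-1}).
\]
Both sum to zero over $j$. Riemann sums such as $n^{-1}\sum_j(\nabla^n\varphi_j)^2\to\|\varphi'\|^2$ converge uniformly in $s$. Since $d\eta_j=dN_{j-1}-dN_j$,
\[
\cX^n_t(\varphi)-\cX^n_0(\varphi)=\frac1{\sqrt n}\sum_j\int_0^t(\varphi_{j+1}-\varphi_j)\,dN_j-\frac{f_n}{n^{3/2}}\int_0^t\sum_j(\eta_j-\rho)\varphi'_j\,ds .
\]
Let $\cM^n(\varphi)$ and $\cM^{*,n}(\varphi)$ be $M(h)$ and $M^*(h)$ for $h_j=n^{-1/2}(\varphi_{j+1}-\varphi_j)$. We compensate the jumps in each of the two ways and use $n(\varphi_{j\pm1}-\varphi_j)=\pm\nabla^n\varphi_j+\frac1{2n}\Delta^n\varphi_j$. This gives
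\begin{equation}\label{decomp}
\cX^n_t-\cX^n_0=\cS^n_t+\cB^n_t+\cE^n_t+\cM^n_t=-\cS^n_t+\cB^n_t+\cE^n_t+\cM^{*,n}_t,
\end{equation}
where the symmetric part, the anti-symmetric part and the error are
\begin{gather*}
\cS^n_t(\varphi)=\frac1{2\sqrt n}\int_0^t\sum_j\Wb_j\,\Delta^n\varphi_j\,ds,\qquad
\cB^n_t(\varphi)=\int_0^t\sum_jV_n(\eta_j)\,\nabla^n\varphi_j\,ds,\\
\cE^n_t(\varphi)=\frac1{\sqrt n}\int_0^t\sum_j(\eta_j-\rho)\Big[n\Phi_n'\nabla^n\varphi_j-\frac{f_n}n\varphi'_j\Big]ds .
\end{gather*}

By stationarity and the Cauchy--Schwarz inequality, any $F(s,\eta)$ satisfies
\begin{equation}\label{static}
\EE_n\sup_{t\le T}\Big|\int_0^tF\,ds\Big|^2\le T\int_0^TE[F(s)^2]\,ds .
\end{equation}
We have $\nabla^n\varphi_j-\varphi'_j=O(n^{-2})$, with rapid decay in space, and $n\Phi'_n-f_n/n\to0$. Hence \eqref{static}, independence and Lemma \ref{onesite}(i) give
\begin{equation}\label{errors}
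\EE_n\sup_{t\le T}|\cE^n_t(\varphi)|^2\to0,\qquad
\EE_n\sup_{t\le T}\Big|\cS^n_t(\varphi)-\frac12\int_0^t\cX^n_s(\varphi'')\,ds\Big|^2\to0 .
\end{equation}
It remains to express $\cB^n$ through the field, which is done in Section \ref{sec:BG}. Sections \ref{sec:tight} and \ref{sec:limit} then prove tightness and identify the limit.

\section{The second-order Boltzmann--Gibbs principle}\label{sec:BG}

For $\ell\ge1$ set
\[
\Wa_j=\frac1\ell\sum_{i=1}^\ell\Wb_{j+i},\qquad Q^\ell_j=(\Wa_j)^2-E\big[(\Wa_j)^2\big].
\]

\begin{theorem}\label{BG}
Let $\alpha\in\R$, and let $U_j=U(\eta_j)$ be centered and square integrable. Let $\psi_j(s)$ be deterministic and continuous, with $\sup_{s\le T}\sum_j|\psi_j(s)|<\infty$. Then
\begin{multline*}
\EE_n\sup_{t\le T}\Big|\int_0^t\sum_j\big(\delta_jU_j-\alpha Q^\ell_j\big)\psi_j\,ds\Big|^2\\
\le C\Big(\big(E[U_0^2]+\alpha^2\big)\frac\ell{n^2}+E\big[(U_0-\alpha\Wb_0)^2\big]\frac T\ell+\alpha^2\frac T{\ell^2}\Big)\int_0^T\sum_j\psi_j^2\,ds .
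\end{multline*}
\end{theorem}

\subsection{Preliminaries}
The next lemma is the only dynamical estimate we need.

\begin{lemma}\label{fb}
For $h$ as in Section \ref{sec:outline},
\[
\EE_n\sup_{t\le T}\Big|\int_0^t\sum_j(\delta_j-\delta_{j+1})h_j\,ds\Big|^2\le\frac C{n^2}\int_0^T\sum_jE[h_j(s)^2]\,ds .
\]
\end{lemma}

\begin{proof}
At a jump from $j$ to $j+1$ we have $\eta(s-)-e_j=\eta(s)-e_{j+1}$. So $M(h)$ and $M^*(h)$ have the same jump sums, and only the compensators remain in their difference:
\[
M^*_t(h)-M_t(h)=n^2\int_0^t\sum_j(\delta_j-\delta_{j+1})h_j\,ds .
\]
Apply Doob's inequality in each time direction, and then \eqref{isometry}.
\end{proof}

We also note that if $G(\eta_0)$ is centered, then independence and Jensen's inequality give
\begin{equation}\label{avg}
E\Big[\Big(\sum_jc_j\,\frac1\ell\sum_{i=1}^\ell G(\eta_{j+i})\Big)^2\Big]
=E[G^2]\sum_m\Big(\frac1\ell\sum_{i=1}^\ell c_{m-i}\Big)^2\le E[G^2]\sum_jc_j^2 .
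\end{equation}

\subsection{Proof of Theorem \ref{BG}}
Put
\[
\vec\delta_j=\frac1\ell\sum_{i=1}^\ell\delta_{j+i},\qquad H_j=U_j+\alpha\Wa_j .
\]
Since $\Wa_j$ does not depend on $\eta_j$, and $U_j$ depends only on $\eta_j$,
\[
\delta_j\Wa_j=\Wb_j\Wa_j,\qquad\vec\delta_jU_j=U_j\Wa_j .
\]
For $1\le i\le\ell$ we have $\delta_{j+i}\Wa_j=\Wb_{j+i}\Wa_j+\ell^{-1}d(\eta_{j+i})$, where $d(k)=g_n(k)(g_n(k-1)-g_n(k))$ satisfies $|d(k)|\le Ck$. Average over $i$ and subtract the mean, which is zero. This gives
\[
\vec\delta_j\Wa_j=Q^\ell_j+\frac1\ell\,\vec d_j,\qquad\text{where}\quad\vec d_j=\frac1\ell\sum_{i=1}^\ell\big(d(\eta_{j+i})-E[d]\big).
\]
These three formulas combine into
\begin{equation}\label{key}
\boxed{\;\delta_jU_j-\alpha Q^\ell_j=(\delta_j-\vec\delta_j)H_j+(U_j-\alpha\Wb_j)\Wa_j+\frac\alpha\ell\,\vec d_j\;}
\end{equation}
The three terms on the right produce the three terms of the bound, in order.

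For the first term, use $\delta_j-\vec\delta_j=\sum_{i=0}^{\ell-1}(1-i/\ell)(\delta_{j+i}-\delta_{j+i+1})$ to write
\[
\sum_j\psi_j(\delta_j-\vec\delta_j)H_j=\sum_k(\delta_k-\delta_{k+1})h_k,\qquad
h_k=\sum_{i=0}^{\ell-1}\Big(1-\frac i\ell\Big)\psi_{k-i}H_{k-i}.
\]
By independence and \eqref{avg}, $E[h_k^2]\le C(E[U_0^2]+\alpha^2)\sum_{i=0}^{\ell-1}\psi_{k-i}^2$. Sum over $k$ and apply Lemma \ref{fb}.

The variables $(U_j-\alpha\Wb_j)\Wa_j$ are orthogonal. Indeed, in a product of two of them the leftmost site enters only through one centered factor. Each has variance at most $CE[(U_0-\alpha\Wb_0)^2]/\ell$, so \eqref{static} bounds the second term. The third term is bounded by \eqref{static} and \eqref{avg}. \qed

\medskip

We use the theorem on macroscopic blocks. For $0<\eps<1$ put
\[
\cA^{n,\eps}_{s,t}(\varphi)=\int_s^t\sum_jQ_j^{\lceil\eps n\rceil}\,\nabla^n\varphi_j\,dr .
\]

\begin{corollary}\label{cor}
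For $0\le s<t$ and $0<\eps'<\eps<1$,
\begin{align}
\limsup_n\EE_n\sup_{r\in[s,t]}\big|\cB^n_r(\varphi)-\cB^n_s(\varphi)-a\cA^{n,\eps}_{s,r}(\varphi)\big|^2&\le C\eps(t-s)\|\varphi'\|^2,\label{c1}\\
\limsup_n\EE_n\big|\cA^{n,\eps}_{s,t}(\varphi)-\cA^{n,\eps'}_{s,t}(\varphi)\big|^2&\le C\eps(t-s)\|\varphi'\|^2,\label{c2}\\
\limsup_n\,\sup_{r\ge0}E\Big[\Big(\sum_jQ_j^{\lceil\eps n\rceil}\nabla^n\varphi_j(r)\Big)^2\Big]&\le C\eps^{-1}\|\varphi'\|^2.\label{c3}
\end{align}
\end{corollary}

\begin{proof}
By stationarity, Theorem \ref{BG} applies on $[s,t]$. Take $\psi_j=\nabla^n\varphi_j$ and $\ell=\lceil\eps n\rceil$. The choice $U=U_n$, $\alpha=a$ gives \eqref{c1}, by Lemma \ref{onesite}(ii). The choice $U_j=\Wb_j$, $\alpha=1$, used for both $\eps$ and $\eps'$, gives \eqref{c2}. For \eqref{c3}, note that $E[(Q^\ell_j)^2]\le C\ell^{-2}$ and that $Q^\ell_j$, $Q^\ell_k$ are independent when $|j-k|\ge\ell$.
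\end{proof}

\section{Tightness}\label{sec:tight}

We use two classical results.

\begin{proposition}[Mitoma \cite{Mitoma}]\label{mitoma}
A sequence $\mathcal Y^n$ in $D([0,T],\Sch')$ is tight if $\mathcal Y^n(\varphi)$ is tight in $D([0,T],\R)$ for every $\varphi\in\Sch$. It then has subsequences that converge in distribution.
\end{proposition}

\begin{proposition}[{\cite[Theorem 7.1.4]{EK}}]\label{fclt}
Let $M^n$ be square integrable martingales starting at $0$, whose jumps are bounded by constants tending to $0$. Suppose that $\langle M^n\rangle$ is continuous and that $\langle M^n\rangle_t\to\sigma^2t$ in probability for each $t$. Then $M^n$ converges in distribution to a Brownian motion of variance $\sigma^2$.
\end{proposition}

\begin{lemma}\label{tight}
The sequences $\cX^n$ and $\cB^n$ are tight in $D([0,T],\Sch')$, and their limit points have continuous paths.
\end{lemma}

The variables $\cX^n_0(\varphi)$ are bounded in $L^2$, and $\cE^n(\varphi)$ is negligible. By Proposition \ref{mitoma} and \eqref{decomp}, it suffices to show that $\cM^n(\varphi)$, $\cS^n(\varphi)$ and $\cB^n(\varphi)$ are tight with continuous limits.

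\subsection{Martingale part}\label{sec:mart}
The jumps of $\cM^n(\varphi)$ are at most $n^{-3/2}\|\varphi'\|_\infty$, and
\[
\langle\cM^n(\varphi)\rangle_t=\int_0^t\frac1n\sum_jg_n(\eta_j)\big[n(\varphi_{j+1}-\varphi_j)\big]^2ds .
\]
The mean tends to $\rho t\|\varphi'\|^2$, and the variance is $O(1/n)$ by \eqref{static}. So $\cM^n(\varphi)$ converges to a Brownian motion of variance $\rho\|\varphi'\|^2$. The same argument applies to $\cM^{*,n}(\varphi)$ in reversed time.

\subsection{Symmetric part}
Let $w_\theta(Y)=\sup\{|Y_t-Y_s|:s,t\in[0,T],\ |t-s|\le\theta\}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{modulus}
w_\theta\Big(\int_0^\cdot F\,ds\Big)^2\le\theta\int_0^TF^2\,ds .
\end{equation}
The integrand of $\cS^n(\varphi)$ is bounded in $L^2$. Hence $\EE_n[w_\theta(\cS^n(\varphi))^2]\le C_\varphi\theta$, which gives tightness in $C([0,T],\R)$.

\subsection{Anti-symmetric part}
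By \eqref{c1}, \eqref{c3} and \eqref{modulus},
\[
\limsup_n\EE_n\big[w_\theta(\cB^n(\varphi))^2\big]\le C_\varphi(\eps+\theta/\eps).
\]
The choice $\eps=\sqrt\theta$ gives tightness in $C([0,T],\R)$. This proves Lemma \ref{tight}.

\section{Identification of the limit point}\label{sec:limit}

By a diagonal argument, every subsequence has a further subsequence along which $(\cX^n,\cB^n)$ converges in distribution, on every $[0,T]$, to a continuous pair $(u,\cB)$. We check Definition \ref{def:energy} with $\nu=\frac12$, $\lambda=-a$ and $D=\rho$. Proposition \ref{prop:unique} then gives the convergence asserted in Theorem \ref{main}.

Condition \textbf{(S)} follows from Lyapunov's central limit theorem and Lemma \ref{onesite}(i).

\subsection{Martingale part}
By \eqref{decomp} and \eqref{errors}, the processes $\cM^n(\varphi)$ and $\cM^{*,n}(\varphi)$ converge, jointly with $(\cX^n,\cB^n)$, to
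\begin{align*}
\cM_t&=u_t(\varphi)-u_0(\varphi)-\tfrac12\int_0^tu_s(\varphi'')\,ds-\cB_t(\varphi),\\
\cM^*_t&=u_t(\varphi)-u_0(\varphi)+\tfrac12\int_0^tu_s(\varphi'')\,ds-\cB_t(\varphi).
\end{align*}
The two processes in \textbf{(M)} are $\cM_t$ and $-(\cM^*_T-\cM^*_{T-t})$. By Section \ref{sec:mart}, both have the law of a Brownian motion of variance $\rho\|\varphi'\|^2$.

The approximating martingales are bounded in $L^2$ by \eqref{isometry}, hence uniformly integrable. Test their increments against bounded continuous functions of finitely many earlier values of $(\cX^n,\cB^n)$, or of the reversed pair, and pass to the limit. This shows that the limits are martingales in the required filtrations, and proves \textbf{(M)}.

\subsection{Symmetric part}
We have $\int_0^tu_s(\varphi'')\,ds=\cM^*_t-\cM_t$. So \textbf{(EC1)} holds with $\kappa=4\rho$.

\subsection{Anti-symmetric part}

\begin{lemma}\label{joint}
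Any finite family of the variables $\cA^{n,\eps}_{s,t}(\varphi)$ converges in distribution, jointly with $(\cX^n,\cB^n)$, to the corresponding family $\cA^\eps_{s,t}(\varphi)$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(\R)$ put $\chi_x=\chi(\cdot-x)$ and
\[
F_\chi(v)=\int_s^t\!\int_\R v_r(\chi_x)^2\varphi'(x)\,dx\,dr .
\]
The set $\{(1+x^2)|\varphi'(x)|^{1/2}\chi_x:x\in\R\}$ is bounded in $\Sch$. So the inner integral is continuous on $\Sch'$, and $F_\chi$ is continuous on $D([0,T],\Sch')$. Thus $F_\chi(\cX^n)$ converges to $F_\chi(u)$ jointly with $(\cX^n,\cB^n)$.

Let $\ell=\lceil\eps n\rceil$ and $x_j=(j-f_nr)/n$. Since $\sum_j\nabla^n\varphi_j=0$,
\[
\cA^{n,\eps}_{s,t}(\varphi)=\int_s^t\frac1n\sum_j\big(\sqrt n\,\Wa_j\big)^2\,\nabla^n\varphi_j\,dr .
\]
By independence and Lemma \ref{onesite}(i),
\[
\EE_n\big|\sqrt n\,\Wa_j(r)-\cX^n_r(\chi_{x_j})\big|^2\to\rho\|\iota_\eps-\chi\|^2,
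\]
and the left side does not depend on $j$ or $r$. The map $x\mapsto\cX^n_r(\chi_x)$ into $L^2$ is bounded and Lipschitz, uniformly in $n$ and $r$. So the Riemann sum over the points $x_j$ may be replaced by the integral over $x$. Factoring the difference of squares, we obtain
\[
\limsup_n\EE_n\big|\cA^{n,\eps}_{s,t}(\varphi)-F_\chi(\cX^n)\big|\le C_\varphi\|\iota_\eps-\chi\|\big(\|\iota_\eps\|+\|\chi\|\big).
\]
By \textbf{(S)}, the same bound holds for $\EE|\cA^\eps_{s,t}(\varphi)-F_\chi(u)|$. Now let $\chi\to\iota_\eps$ in $L^2(\R)$.
\end{proof}

By Lemma \ref{joint} and Fatou's lemma, \eqref{c2} gives \textbf{(EC2)}, while \eqref{c1} and \eqref{c3} give
\[
\EE\big|\cB_t(\varphi)-\cB_s(\varphi)-a\cA^\eps_{s,t}(\varphi)\big|^2\le C\eps(t-s)\|\varphi'\|^2,\qquad
\EE\big|\cA^\eps_{s,t}(\varphi)\big|^2\le\frac{C(t-s)^2}\eps\|\varphi'\|^2 .
\]
The first bound shows that $\cB_t(\varphi)=a\lim_{\eps\to0}\cA^\eps_{0,t}(\varphi)$ in $L^2$. For $t-s<1$, the two bounds with $\eps=\sqrt{t-s}$ give $\EE|\cB_t(\varphi)-\cB_s(\varphi)|^2\le C(t-s)^{3/2}\|\varphi'\|^2$. So $\cB(\varphi)$ has zero quadratic variation, and \textbf{(N)} holds.

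\section{Proof of Lemma \ref{onesite} and the explicit frame}

\subsection{Proof of Lemma \ref{onesite}}\label{sec:onesite}
(i) We have $\Phi_n=E[g_n(\eta_0)]\le\rho\|g'\|_\infty$. Fix an integer $k_0>2\rho\|g'\|_\infty$. Since $g_n$ is nondecreasing and $g_n(k_0)\to k_0$, for large $n$ we have
\begin{equation}\label{tail}
\frac{p_n(k+1)}{p_n(k)}=\frac{\Phi_n}{g_n(k+1)}\le\frac12\qquad(k\ge k_0).
\end{equation}
Thus $p_n(k)\le2^{k_0-k}$, and all moments are bounded. By Taylor's formula, $r_n(k)=\sqrt n\,(g_n(k)-k)$ satisfies
\[
|r_n(k)|\le Ck^2,\qquad r_n(k)\to ak^2 .
\]
Hence $E[(g_n(\eta_0)-\eta_0)^2]\to0$ and $\Phi_n\to\rho$. The ratio $p_n(k+1)/p_n(k)$ therefore tends to $\rho/(k+1)$. By the tail bound, $p_n$ converges to the Poisson law of mean $\rho$, together with all its moments. This proves (i).

(ii) By \eqref{slope}, $V_n$ is $r_n$ minus its orthogonal projection in $L^2(p_n)$ onto the affine functions. Under the Poisson law, the projection of $k^2$ is $\rho^2+\rho+(2\rho+1)(k-\rho)$. Therefore
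\[
E[V_n(\eta_0)]=E[\eta_0V_n(\eta_0)]=0,\qquad|V_n(k)|\le C(1+k)^2,\qquad V_n(k)\to a\big[(k-\rho)^2-k\big].
\]
Define
\[
U_n(k)=\frac1{\Phi_np_n(k)}\sum_{m>k}V_n(m)p_n(m).
\]
Then
\begin{equation}\label{stein}
g_n(k)U_n(k-1)-\Phi_nU_n(k)=V_n(k).
\end{equation}
For $k\ge1$ this follows from $g_n(k)p_n(k)=\Phi_np_n(k-1)$, and for $k=0$ from $E[V_n(\eta_0)]=0$. Equation \eqref{stein} says that $V_n(\eta_j)=\delta_jU_n(\eta_j)$. Exchanging the order of summation gives $\Phi_nE[U_n(\eta_0)]=E[\eta_0V_n(\eta_0)]=0$.

Induction on $k$ in \eqref{stein} shows that $U_n(k)\to a(k-\rho)$, because
\[
k(k-1-\rho)-\rho(k-\rho)=(k-\rho)^2-k .
\]
For $k\ge k_0$, \eqref{tail} gives $|U_n(k)|\le C\sum_{i\ge1}2^{-i}(1+k+i)^2\le C(1+k)^2$. For $k<k_0$ the same bound follows from the convergence just proved. Dominated convergence now gives $E[(U_n(\eta_0)-a\Wb_0)^2]\to0$. \qed

\subsection{The explicit frame}\label{sec:frame}
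The proof of convergence is complete. It remains to verify \eqref{frame} and Remark \ref{rem:frame}.

Suppose that $g$ has four bounded derivatives, and put $\tau=n^{-1/2}$ and $b=g'''(0)/6$. Let
\[
G_m(k)=g_n(k)\cdots g_n(k-m+1),\qquad(k)_m=k\cdots(k-m+1),
\]
both being zero for $k<m$. Taylor's formula gives the following, where the implied constants grow at most polynomially in $k$:
\begin{align*}
G_1&=(1+a\tau+b\tau^2)k+(a\tau+3b\tau^2)(k)_2+b\tau^2(k)_3+O(\tau^3),\\
G_2&=(1+3a\tau)(k)_2+2a\tau(k)_3+O(\tau^2),\qquad G_3=(k)_3+O(\tau).
\end{align*}
Eliminating $(k)_2$ and $(k)_3$, we find
\[
(1+a\tau+b\tau^2)k=G_1-\big(a\tau+3(b-a^2)\tau^2\big)G_2-(b-2a^2)\tau^2G_3+O(\tau^3).
\]
Iterating \eqref{ibp} gives $\Cov(G_m(\eta_0),\eta_0)=m\Phi_n^m$. Take the covariance of the last display with $\eta_0$ and use \eqref{slope}:
\begin{align*}
\Phi_n'&=\frac{1+a\tau+b\tau^2}{1-2\big(a\tau+3(b-a^2)\tau^2\big)\Phi_n-3(b-2a^2)\tau^2\Phi_n^2}+O(\tau^3)\\
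&=1+a(1+2\Phi_n)\tau+\big[b(1+6\Phi_n+3\Phi_n^2)-2a^2\Phi_n(2+\Phi_n)\big]\tau^2+O(\tau^3).
\end{align*}
Since $n^2\tau^3=o(n)$, this proves that \eqref{frame} is admissible, and completes the proof of Theorem \ref{main}.

When $g'(0)=1$, the constant $b_0$ of \cite{H} is $b(1+6\Phi_n+3\Phi_n^2)-a^2(1+10\Phi_n+9\Phi_n^2)$, and $b_1$, $b_2$ agree with ours. Subtraction gives the value of $c$ in Remark \ref{rem:frame}.

Finally, let $f_n=n^2\Phi_n'+cn+o(n)$ with $c\ne0$. The only change in the proof is that the first limit in \eqref{errors} holds for $\cE^n_t(\varphi)+c\int_0^t\cX^n_s(\varphi')\,ds$. The fields are still tight, and each limit point $u$ satisfies \textbf{(S)}, \textbf{(N)} and the forward part of \textbf{(M)} with the extra drift $-c\int_0^tu_s(\varphi')\,ds$. This drift corresponds to the term $c\,\partial_xu$. Suppose that $u$ were also an energy solution of \eqref{limit}. By \textbf{(N)}, $\cB$ is determined by $u$, so we may subtract the two forward martingales. Then $\int_0^tu_s(\varphi')\,ds$ would be a continuous martingale of finite variation, hence zero. This contradicts \textbf{(S)}.

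\end{document}
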